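# Optimal inference for spherical location under high concentration: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider rotationally symmetric observations on the unit sphere of $\mathbb R^p$, with angular function $f$ and with a concentration $\kappa_n$ that diverges with the sample size. Paindaveine and Verdebout proved, under several integral conditions on $f$, that the location model is locally asymptotically normal, with a central sequence built from the sample mean. We determine exactly when this conclusion holds. For every non-decreasing $f$ providing high concentration and every $(\kappa_n)$, it is equivalent to asymptotic equality in a Hellinger information inequality, and also to optimality of the Watson test. If $p\ge3$ and $f$ belongs to de Haan's class $\Gamma$, it is further equivalent to asymptotic minimaxity of the spherical mean; on the circle, this equivalence is false. The conclusion holds for all sufficiently fast sequences $(\kappa_n)$ if and only if $f\in\Gamma$, and for all sequences if and only if an explicit Cauchy–Schwarz ratio tends to one. For $f(z)=\exp(z^b)$, we obtain the exact condition on $(\kappa_n)$ for every $b>0$, together with the limit experiment and the minimax rate when this condition fails.

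*MSC subject classifications:* 62E20, 62H11; 62F05, 62F12.

*Keywords:* Concentrated distributions, directional statistics, Hellinger distance, local asymptotic normality, rapid variation.

## 1. Introduction

Directional data often cluster tightly around one point of the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$. General accounts of the field are Mardia and Jupp (2000) and Pewsey and García-Portugués (2021). A standard model for such data has a density proportional to $f(\kappa x^\top\theta)$, where $\theta\in\mathcal S^{p-1}$ is the location, $\kappa>0$ is the concentration and $f$ is a non-decreasing *angular function*. The choice $f=\exp$ gives the Fisher–von Mises–Langevin (FvML) distributions. The usual estimator of $\theta$ is the spherical mean, and the usual test of a hypothesized value is the Watson test.

Early work on large concentrations kept the sample size $n$ fixed and assumed an FvML distribution (Watson, 1984; Fujikoshi and Watamori, 1992). Paindaveine and Verdebout (2020a), henceforth PV, let $n$ and $\kappa=\kappa_n$ diverge together and allowed a general $f$. Related papers treat vanishing concentrations and growing dimensions (Paindaveine and Verdebout, 2017, 2020b).

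Write $\varphi_f=f'/f$. The class $\mathcal F$ of PV consists of functions for which $\kappa\varphi_f(\kappa)$ eventually increases to infinity and $f(\kappa s)/f(\kappa)$ is close to $\exp\{(s-1)\kappa\varphi_f(\kappa)\}$ in a family of weighted $L^1$ norms. Theorem 5.1 of PV establishes local asymptotic normality (LAN) for $f\in\mathcal F$ under two further conditions. The first bounds the oscillation of $\varphi_f$. The second bounds a Taylor remainder of $\log f$ and involves $n$, $\kappa_n$ and the alternative. Optimality of the spherical mean and of the Watson test follows. For the family
$$f_b(z)=\exp(z^b),\qquad z^b:=\operatorname{sgn}(z)|z|^b,$$
PV verify these conditions for $b\geq1$. They also verify them for $b\in(\frac12,1)$, provided that $\kappa_n^b\ge(1-b)(\log n)/(2-\varepsilon)$ for some $\varepsilon\in(0,2)$.

To our knowledge, this is the strongest result available in this setting. It leaves three questions open.

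(i) Which conditions on $f$ and $(\kappa_n)$ are really needed?

(ii) Can the classical procedures remain optimal when the LAN expansion fails?

(iii) What happens for $f_b$ when $b\le\frac12$, or when $\kappa_n$ diverges slowly?

The present paper addresses all three. Theorem 3.1 gives a necessary and sufficient condition for the expansion, with no smoothness assumption on $f$, and shows that the Watson test is optimal only if the expansion holds. Theorem 4.1 is the counterpart for estimation. Theorems 5.1 and 5.2 identify the functions $f$ for which the expansion holds along all fast sequences and along all sequences. Theorems 6.1 and 6.2 settle question (iii).

Several ingredients are classical. The link between Hellinger distances and Gaussian expansions of likelihood ratios goes back to Le Cam; see Le Cam (1986) and Oosterhoff and van Zwet (1979). We also use the class $\Gamma$ of de Haan (1970), the Gaussian identity of Stein (1972), and the variational form of Fisher information from Huber (1964). Our converses are related to the theorem of Kagan, Linnik and Rao (1965), which characterizes the normal law through admissibility of the sample mean at a fixed sample size.

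That fine features of a density may be of no use for estimating its location is studied on the line by Gupta, Lee and Price (2023) and Compton and Valiant (2025); our counterexample on the circle is of this kind. Fractional Brownian limits at a cusp go back to Prakasa Rao (1968) and Ibragimov and Has'minskii (1981); see the survey of Dachian et al. (2018). The main new step here is the passage from optimality back to LAN. It is carried out in a triangular array for which neither contiguity nor a limit experiment is assumed.

Section 2 fixes the notation and characterizes high concentration. Sections 3 and 4 treat testing and estimation along a given sequence $(\kappa_n)$. Section 5 gives conditions on $f$ alone, Section 6 treats the functions $f_b$, and Section 7 concludes. All proofs are in the appendix.

## 2. High concentration

Throughout, $p\ge2$ is fixed and $d=p-1$. We write $|\cdot|$ for the Euclidean norm, $\mu$ for the uniform probability measure on $\mathcal S^{p-1}$, and $\|\cdot\|$ for the norm of $L^2(\mu)$. An angular function is any non-decreasing $f:\mathbb R\to[0,\infty)$ that is not identically zero, and $\kappa$ is always so large that $f(\kappa/2)>0$.

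Let $q_\theta^2$ be the $\mu$-density proportional to $f(\kappa x^\top\theta)$. If $X$ has this density, put $u=X^\top\theta$ and $v=(1-u^2)^{1/2}$. Then $u$ has density
$$c_\kappa(1-s^2)^{d/2-1}f(\kappa s),\qquad -1<s<1,$$
where $c_\kappa$ is a normalizing constant. The Hellinger distance $H_\kappa(\delta)=\|q_\vartheta-q_\theta\|$ depends only on the angle $\delta$ between $\vartheta$ and $\theta$, and it is subadditive in $\delta$. With $U$ denoting one coordinate of a uniform vector on $\mathcal S^{d-1}$,
$$H_\kappa^2(\delta)=c_\kappa\int_{-1}^1 E\Big[\big\{f^{1/2}(\kappa s\cos\delta+\kappa U\sqrt{1-s^2}\sin\delta)-f^{1/2}(\kappa s)\big\}^2\Big](1-s^2)^{d/2-1}ds. \tag{2.1}$$

Following PV, we say that $f$ *provides high concentration* if $u\to1$ in probability as $\kappa\to\infty$. An angular function belongs to *de Haan's class* $\Gamma$ if there is a positive *auxiliary function* $a$ such that
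$$f(z+ya(z))/f(z)\to e^y\quad\text{as }z\to\infty,\quad\text{for every }y\in\mathbb R.$$
We then write $\lambda=\kappa/a(\kappa)$. For instance, $f_b\in\Gamma$, with $\lambda=b\kappa^b$.

**Proposition 2.1.** *Let $f$ be an angular function.*

*(i) $f$ provides high concentration if and only if $f(tz)/f(z)\to\infty$ as $z\to\infty$ for every $t>1$.*

*(ii) $f\in\Gamma$ if and only if there is a function $a(\kappa)=o(\kappa)$ such that $\kappa(1-u)/a(\kappa)$ converges in law to the ${\rm Gamma}(d/2,1)$ distribution. In that case $a$ is an auxiliary function, and the convergence holds in total variation and with all moments.*

*(iii) $\mathcal F\subset\Gamma$, with $a=1/\varphi_f$.*

Part (i) completes Theorem 2.1 of PV, which covers three particular behaviours of $\kappa\varphi_f(\kappa)$.

From now on, $f$ provides high concentration, $\kappa_n\to\infty$, and $X_1,\dots,X_n$ is a random sample with concentration $\kappa_n$. Since $f$ need not be differentiable, we need a definition of the rate that does not involve $\varphi_f$. For $n>d$, let $\nu_n$ be the unique positive solution of
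$$nE\Big[\min\Big(1,\frac{v^2}{n^2\nu_n^2}\Big)\Big]=d. \tag{2.2}$$
Then $n\nu_n^2\le E[v^2]/d\to0$. If $f\in\Gamma$, Proposition 2.1 shows that $\lambda v^2$ converges to $\chi^2_d$ with all moments, so that $n\nu_n^2\sim1/\lambda$. In particular, for $f\in\mathcal F$, $\nu_n$ is equivalent to the rate $\{n\kappa_n\varphi_f(\kappa_n)\}^{-1/2}$ of PV.

## 3. Local asymptotic normality and hypothesis testing

Fix $\theta$ and identify $\theta^\perp$ with $\mathbb R^d$. For $\tau\in\mathbb R^d$, let $\theta_{n,\tau}$ be the point at geodesic distance $\nu_n|\tau|$ from $\theta$ in the direction $\tau$. We write $P_\tau$, $E_\tau$ and $q_\tau$ for the objects associated with this location. Let $\Lambda_n(\tau)$ be the log-likelihood ratio of the sample under $P_\tau$ with respect to $P_0$, and put
$$\Delta_n=\nu_n^{-1}(I_p-\theta\theta^\top)\bar X_n .$$
We say that **(LAN)** holds if, under $P_0$ and for every bounded sequence $(\tau_n)$,
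$$\Delta_n\xrightarrow{\mathcal D}\mathcal N(0,I_d)\qquad\text{and}\qquad\Lambda_n(\tau_n)=\tau_n^\top\Delta_n-\tfrac12|\tau_n|^2+o_P(1).$$

This is the conclusion of Theorem 5.1 of PV, up to an $o(1)$ change of the local parameter. The choice (2.2) involves no loss. Indeed, if $\Delta_n$ is asymptotically standard normal for another rate $\tilde\nu_n$, then the normal convergence criterion for symmetric triangular arrays shows that the left side of (2.2), evaluated at $t\tilde\nu_n$, tends to $d/t^2$ for every $t>0$. Hence $\tilde\nu_n\sim\nu_n$.

Let $\hat\theta_n=\bar X_n/|\bar X_n|$ be the spherical mean. The Watson and Wald tests reject the hypothesis that the location is $\theta$ when, respectively,
$$W_n=\frac{nd\,|(I_p-\theta\theta^\top)\bar X_n|^2}{1-n^{-1}\sum_i(X_i^\top\theta)^2}\qquad\text{or}\qquad S_n=(\hat\theta_n^\top\theta)^2\,W_n$$
exceeds the quantile $\chi^2_{d,1-\alpha}$. Put
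$$\beta_\alpha(t)=P[\chi^2_d(t^2)>\chi^2_{d,1-\alpha}],\qquad h_n(t)=4nH^2_{\kappa_n}(t\nu_n),$$
where $\chi_d^2(t^2)$ is non-central chi-square with non-centrality $t^2$.

**Theorem 3.1.** *Let $f$ provide high concentration, let $\kappa_n\to\infty$, and fix $\alpha\in(0,1)$. Then $\liminf_n h_n(t)\ge t^2$ for every $t>0$, and the following are equivalent.*

*(a) (LAN) holds.*

*(b) $h_n(t)\to t^2$ for every $t>0$.*

*(c) Every sequence of tests $(\phi_n)$ with $\limsup_nE_0\phi_n\le\alpha$ satisfies*
$$\limsup_n\inf_{|\tau|=t}E_\tau\phi_n\le\beta_\alpha(t)\qquad\text{for every }t>0.$$

*Moreover, if $\Delta_n$ is asymptotically standard normal under $P_0$, as it is under (a) or when $f\in\Gamma$, then the Watson and Wald tests have asymptotic size $\alpha$ and limiting power $\beta_\alpha(|\tau|)$ under $P_\tau$.*

We call the Watson test *optimal* if $\Delta_n$ is asymptotically standard normal and (c) holds. The theorem thus says that the Watson test is optimal if and only if (LAN) holds, and that optimality at one level implies optimality at all levels. Through (2.1), condition (b) is an integral condition that replaces all the conditions of PV.

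The proof does not use the monotonicity of $f$. It applies to any triangular array of rotationally symmetric densities for which $u\to1$ in probability.

The expansion also forces each single observation to be nearly Gaussian.

**Proposition 3.1.** *Under (LAN), $(n\nu_n^2)^{-1/2}(I_p-\theta\theta^\top)X_1\xrightarrow{\mathcal D}\mathcal N(0,I_d)$ under $P_0$.*

## 4. Point estimation

We call the spherical mean *asymptotically minimax* if, for every bounded, continuous and non-decreasing $\ell:[0,\infty)\to[0,\infty)$, and every sequence of possibly randomized estimators $\tilde\theta_n$,
$$\liminf_n\Big\{\sup_{\vartheta}E_\vartheta\,\ell\big(|\tilde\theta_n-\vartheta|/\nu_n\big)-E_\theta\,\ell\big(|\hat\theta_n-\theta|/\nu_n\big)\Big\}\ge0 .$$
The competitors $\tilde\theta_n$ may depend on $f$ and $\kappa_n$.

**Theorem 4.1.** *Let $f$ provide high concentration and let $\kappa_n\to\infty$.*

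*(i) Under (LAN), the spherical mean is asymptotically minimax.*

*(ii) If $p\ge3$ and $f\in\Gamma$, the converse holds.*

*(iii) If $p=2$, there are $f\in\Gamma$ and $(\kappa_n)$ for which the spherical mean is asymptotically minimax but (LAN) fails.*

For $p\ge3$, and in particular on the whole class $\mathcal F$, the optimality statements of PV for testing and for estimation are therefore equivalent to each other. On the circle, a small and narrow bump at the mode can help a test, which knows where to look for it, and yet be useless to any estimator.

## 5. Conditions on the angular function

We first ask for which $f$ a large enough concentration guarantees optimality.

**Theorem 5.1.** *Let $f$ provide high concentration. There is a sequence $K_n\to\infty$ such that (LAN) holds whenever $\kappa_n\ge K_n$ for all $n$, if and only if $f\in\Gamma$.*

We next ask for which $f$ no restriction on $(\kappa_n)$ is needed. With $w_\kappa(z)=(\kappa^2-z^2)^{d/2}$ and the convention $0/0=0$, let
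$$\rho_p(\kappa)=\frac{\int_{-\kappa}^\kappa w_\kappa f\ \int_{-\kappa}^\kappa w_\kappa (f')^2/f}{\big(\int_{-\kappa}^\kappa w_\kappa f'\big)^2}.$$
We set $\rho_p(\kappa)=\infty$ if $f$ is not locally absolutely continuous on $(-\kappa,\kappa)$. By the Cauchy–Schwarz inequality, $\rho_p\ge1$.

**Theorem 5.2.** *Let $f$ provide high concentration. The following are equivalent.*

*(a) (LAN) holds for every sequence $\kappa_n\to\infty$.*

*(b) The Watson test is optimal for every sequence $\kappa_n\to\infty$.*

*(c) The spherical mean is asymptotically minimax for every sequence $\kappa_n\to\infty$.*

*(d) $\rho_p(\kappa)\to1$ as $\kappa\to\infty$.*

*If $f$ is locally absolutely continuous and $\int_{-\kappa}^0(f')^2/f$ grows at most polynomially, they are also equivalent to the dimension-free condition*

*(e) $\displaystyle\int_0^\kappa f\int_0^\kappa\frac{(f')^2}{f}\sim f^2(\kappa)$ as $\kappa\to\infty$.*

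**Corollary 5.1.** *Let $f\in\mathcal F$ be locally absolutely continuous. Assume that, for each $M$, the integral $\int_{-\kappa}^M(f')^2/f$ is finite and grows at most polynomially in $\kappa$. Then (LAN) holds for every sequence $\kappa_n\to\infty$.*

Thus both extra conditions of PV can be replaced by a mild finiteness assumption on the Fisher information.

## 6. The functions $\exp(z^b)$

**Theorem 6.1.** *Let $f=f_b$ and $\kappa_n\to\infty$.*

*(i) If $b>\frac12$, (LAN) always holds.*

*(ii) If $b=\frac12$, (LAN) holds if and only if*
$$\kappa_n^{1/2}-\log\log n-\tfrac{p+1}2\log\log\log n\to\infty.$$

*(iii) If $0<b<\frac12$, (LAN) holds if and only if*
$$\kappa_n^{b}-\big(\tfrac12-b\big)\log n-\big(\tfrac p2+1-b\big)\log\log n\to\infty.$$

The obstruction for $b\le\frac12$ is the cusp of the density along the equator $x^\top\theta=0$. To describe its effect, put
$$\omega_b(\delta)=\begin{cases}\delta^{1+2b}\,E|U|^{1+2b}\displaystyle\int_{\mathbb R}\{(s+1)^b-s^b\}^2ds,& b<\frac12,\\[2mm] \delta^2\log(1/\delta)/(2d),& b=\frac12,\end{cases}$$
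and
$$\mathcal H_\kappa(\delta)=b\kappa^b\delta^2+c_\kappa\kappa^{2b}\omega_b(\delta).$$
Let $\delta_n$ be the smallest positive solution of $n\mathcal H_{\kappa_n}(\delta)=1$, and let $\gamma_n=nb\kappa_n^b\delta_n^2\in(0,1)$. Note that $\gamma_n\sim(\delta_n/\nu_n)^2$.

**Theorem 6.2.** *Let $f=f_b$ with $0<b\le\frac12$, and let $\kappa_n\to\infty$.*

*(i) If $\gamma_n\to\gamma\in[0,1]$, then, under $P_0$, the finite-dimensional distributions of $\tau\mapsto\Lambda_n(\delta_n\tau/\nu_n)$ converge to those of*
$$\sqrt\gamma\,\tau^\top N+\sqrt{1-\gamma}\,B(\tau)-\tfrac12\big\{\gamma|\tau|^2+(1-\gamma)|\tau|^{1+2b}\big\}.$$
*Here $N\sim\mathcal N(0,I_d)$, and $B$ is an independent centred Gaussian field with $B(0)=0$ and $E\{B(\tau)-B(\sigma)\}^2=|\tau-\sigma|^{1+2b}$.*

*(ii) Some estimator has error $O_P(\delta_n)$ uniformly in $\theta$, and no estimator has error $o_P(\delta_n)$ uniformly in $\theta$.*

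For $b<\frac12$ and $\gamma<1$, the limit contains a fractional Brownian field. For $b=\frac12$, it is always a Gaussian shift, but its rate $\delta_n$ can be faster than $\nu_n$. When $\gamma_n\to0$, the spherical mean does not even attain the optimal rate. For instance, if $b<\frac12$ and $\kappa_n^b=o(\log n)$, its error is of order $n^{-1/2+o(1)}$, whereas $\delta_n=n^{-1/(1+2b)+o(1)}$.

## 7. Wrap up

We have characterized the pairs $(f,(\kappa_n))$ for which the LAN expansion of PV holds, and shown that they are exactly those for which the Watson test is optimal. Three nested classes of angular functions arise. Rapid variation gives high concentration, membership in $\Gamma$ gives optimality for large enough concentrations, and $\rho_p\to1$ gives optimality for all diverging concentrations.

Two restrictions remain. The dimension is fixed throughout. For an individual sequence $(\kappa_n)$, the converse for estimation is proved only for $f\in\Gamma$.

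## Appendix A: Proofs

The letter $C$ denotes a constant whose value may change from line to line. We drop the indices $n$ and $\kappa$ when no confusion is possible. Estimates involving $\tau$ are uniform over bounded sets.

### A.1. Proof of Proposition 2.1

We begin with standard properties of $\Gamma$ (see Bingham, Goldie and Teugels, 1987, Section 3.10), proved here in the form we need.

**Lemma A.1.** *Let $g\in\Gamma$ have auxiliary function $a$, and put $\lambda=\kappa/a(\kappa)$. As $\kappa\to\infty$, we have $\lambda\to\infty$ and $a(\kappa+ya(\kappa))\sim a(\kappa)$ for every $y$. For every $k>0$, we have $g(\kappa)/(\kappa\lambda)^k\to\infty$ and, for large $\kappa$,*
$$g(\kappa-ya(\kappa))\le C(1+y)^{-k}g(\kappa),\qquad0\le y\le2\lambda. \tag{A.1}$$

*Proof.* The definition forces $g\to\infty$. Hence $z^*=z+ya(z)\to\infty$ for every $y$, which gives $\lambda\to\infty$. Since $g(z^*+a(z^*))/g(z)\to e^{y+1}$, monotonicity gives $a(z^*)\sim a(z)$.

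Fix $\eta\in(0,1)$. Choose $M>0$ such that $g(M)>0$ and, for all $z\ge M$,
$$g(z-a(z))\le g(z)/2,\qquad a(z-a(z))\le(1+\eta)a(z).$$
Starting from $z_0=\kappa\ge2M$, set $z_{j+1}=z_j-a(z_j)$ as long as $z_j\ge M$. As $g(z_j)\le2^{-j}g(\kappa)$, every $z=\kappa-ya(\kappa)\in[M,\kappa]$ lies in some $(z_{j+1},z_j]$. For such $z$ we have $1+\eta y\le(1+\eta)^{j+1}$, so that
$$g(z)\le2(1+\eta y)^{-k}g(\kappa),\qquad k=\log2/\log(1+\eta).$$
For $z\in[-\kappa,M]$, use the bound at $z=M$, where $y\ge\lambda/2$. Since $\eta$ is arbitrary, (A.1) follows.

Taking $y=\lambda/2$ gives $g(\kappa)\ge C^{-1}\lambda^kg(\kappa/2)$. Thus $g(\kappa)/g(\kappa/2)\to\infty$, so $g$ outgrows every power of $\kappa$. Inserting this in the last inequality gives $g(\kappa)/(\kappa\lambda)^k\to\infty$. $\square$

*Proof of Proposition 2.1.* (i) For $\varepsilon\in(0,\frac12)$, monotonicity gives, with $C$ depending on $\varepsilon$,
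$$\frac1C\,\frac{f(\kappa(1-\varepsilon/2))}{f(\kappa(1-\varepsilon))}\le\frac{P[u>1-\varepsilon]}{P[u\le1-\varepsilon]}\le C\,\frac{f(\kappa)}{f(\kappa(1-2\varepsilon))}.$$
Both implications follow.

(ii) On $(0,2\lambda)$, the density of $\lambda(1-u)$ is proportional to
$$y^{d/2-1}\Big(1-\frac y{2\lambda}\Big)^{d/2-1}\frac{f(\kappa-ya(\kappa))}{f(\kappa)}.$$
Let $f\in\Gamma$. By (A.1), dominated convergence applies on $(0,\lambda)$, and the range $(\lambda,2\lambda)$ contributes less than any power of $1/\lambda$. This gives convergence in total variation and of all moments. It also gives
$$c_\kappa f(\kappa)\asymp\lambda^{d/2}. \tag{A.2}$$

Conversely, assume convergence in law. We may replace $a(\kappa)$ by the equivalent function given by a constant multiple of the median of $\kappa(1-u)$, which is continuous in $\kappa$. Since $y\mapsto f(\kappa-ya(\kappa))$ is monotone, convergence in law implies that, for some normalization $C_\kappa$,
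$$C_\kappa f(\kappa-ya(\kappa))\to e^{-y}\qquad\text{for every }y>0.$$
Given $K\ge1$ and a large $z$, the intermediate value theorem provides $\kappa>z$ with $\kappa-Ka(\kappa)=z$. Put $a_K(z)=a(\kappa)$. Then $f(z+ya_K(z))/f(z)\to e^y$ for all $y<K$. Monotonicity forces $a_K\sim a_1$, so $f\in\Gamma$ with auxiliary function $a_1$. By the first part and convergence of types, $a\sim a_1$.

(iii) With constant weight, the integral condition defining $\mathcal F$ reads
$$\int_0^{2\kappa\varphi_f(\kappa)}\Big|\frac{f(\kappa-y/\varphi_f(\kappa))}{f(\kappa)}-e^{-y}\Big|\,dy\to0.$$
Now apply (ii) with $p=3$. $\square$

### A.2. Proofs of Theorem 3.1 and Proposition 3.1

Put $Y(x)=(I_p-\theta\theta^\top)x/(n\nu_n)$, so that $\Delta_n=\sum_iY(X_i)$. Let $\xi_\varepsilon$ be the projection of $Y$ onto the closed ball of radius $\varepsilon\le1$. By symmetry and (2.2),
$$E_0\xi_\varepsilon=0,\qquad nE_0[\xi_1\xi_1^\top]=I_d,\qquad P_0[|Y|>\varepsilon]\le d/(n\varepsilon^2).$$

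Let $R_\tau$ be the rotation in the plane of $\theta$ and $\tau$ that maps $\theta$ to $\theta_{n,\tau}$. It maps $P_0$ to $P_\tau$. With $e=\tau/|\tau|$ and $\delta=\nu_n|\tau|$,
$$Y(R_\tau x)-Y(x)=\frac{(x^\top\theta)\sin\delta+(\cos\delta-1)\,e^\top x}{n\nu_n}\,e.$$
Therefore, under $P_0$,
$$n|Y(R_\tau X)-Y(X)|\le|\tau|,\qquad n\{Y(R_\tau X)-Y(X)\}=\tau+o_P(1). \tag{A.3}$$
Let $\varepsilon=\varepsilon_n\in[n^{-1/4},1]$. Both $Y(X)$ and $Y(R_\tau X)$ lie in the ball of radius $\varepsilon$ with probability tending to one, and the projection is 1-Lipschitz. Bounded convergence then gives
$$nE_\tau\xi_\varepsilon=\tau+o(1),\qquad n(E_\tau-E_0)[\xi_\varepsilon\xi_\varepsilon^\top]=o(1). \tag{A.4}$$
In the same way, $n(E_\tau-E_0)\psi(Y)\to0$ for every Lipschitz function $\psi$ that vanishes near the origin.

The first lemma is Le Cam's expansion, as in the proof of Theorem 7.2 of van der Vaart (1998).

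**Lemma A.2.** *Let $q_n^2$ and $\tilde q_n^2$ be densities, and compute expectations under $q_n^2$. Assume that $E\zeta_n=0$, that $nE\zeta_n^2=O(1)$, that $nE[\zeta_n^2;|\zeta_n|>\varepsilon]\to0$ for every $\varepsilon>0$, and that $n\|\tilde q_n-q_n-\zeta_nq_n/2\|^2\to0$. Then the log-likelihood ratio of the $n$-fold products is $\sum_i\zeta_n(X_i)-\frac n2E\zeta_n^2+o_P(1)$.*

*Proof.* Put $D=2(\tilde q_n/q_n-1)$ and $D_i=D(X_i)$. Then $nE(D-\zeta_n)^2\to0$ and $nED=-n\|\tilde q_n-q_n\|^2=-\frac n4E\zeta_n^2+o(1)$. Hence
$$\sum_iD_i=\sum_i\zeta_n(X_i)-\tfrac n4E\zeta_n^2+o_P(1),\qquad\sum_iD_i^2=nE\zeta_n^2+o_P(1),\qquad\max_i|D_i|=o_P(1).$$
A second-order expansion of $2\sum_i\log(1+D_i/2)$ gives the result. $\square$

**Lemma A.3.** *We have $h_n(|\tau|)\ge|\tau|^2+o(1)$. If $(\tau_n)$ is bounded and $h_n(|\tau_n|)\le|\tau_n|^2+o(1)$, then*
$$n\big\|q_{\tau_n}-q_0-\tfrac12(\tau_n^\top\xi_1)q_0\big\|^2\to0. \tag{A.5}$$
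*If moreover $h_n(1)\to1$, then $\Delta_n$ is asymptotically standard normal under $P_0$, and the expansion in (LAN) holds along $(\tau_n)$.*

*Proof.* Put $\zeta=\tau^\top\xi_1$ and $r=q_\tau-q_0-\frac14\zeta(q_\tau+q_0)$. Expand $\|r\|^2$, using (A.4) and $(q_\tau+q_0)^2=2q_\tau^2+2q_0^2-(q_\tau-q_0)^2$. This gives
$$\tfrac14\{h_n(|\tau|)-|\tau|^2\}=n\|r\|^2+\tfrac n{16}\|\zeta(q_\tau-q_0)\|^2+o(1).$$
The lower bound follows. So does (A.5), because $q_\tau-q_0-\frac12\zeta q_0=r+\frac14\zeta(q_\tau-q_0)$.

Now assume $h_n(1)\to1$ and take $|\tau|=1$. Let $\eta:\mathbb R^d\to[0,1]$ be Lipschitz, equal to zero near the origin and to one outside the ball of radius $\varepsilon$. Then
$$n\int r\,\zeta\eta(Y)(q_\tau+q_0)\,d\mu=n(E_\tau-E_0)[\zeta\eta(Y)]-\frac n4\int\zeta^2\eta(Y)(q_\tau+q_0)^2d\mu .$$
The left side tends to zero by the Cauchy–Schwarz inequality. The first term on the right tends to zero by the remark after (A.4). Hence $nE_0[\zeta^2\eta(Y)]\to0$, which by symmetry is the Lindeberg condition for $\xi_1$. In particular, $\Delta_n=\sum_i\xi_1(X_i)$ with probability tending to one. The central limit theorem and Lemma A.2 complete the proof. $\square$

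We now prepare for the converse. Put $\xi=\xi_\varepsilon$ with $\varepsilon=n^{-1/4}$, and $Z_n=\sum_i\xi(X_i)$. By symmetry, $nE_0[\xi\xi^\top]=s_nI_d$ for some $s_n\le1$. If $s_n\to s$, then (A.4) and the central limit theorem give
$$Z_n\xrightarrow{\mathcal D}\mathcal N(\tau,sI_d)\quad\text{under }P_{\tau_n},\quad\text{whenever }\tau_n\to\tau. \tag{A.6}$$

Since $nH^2(\nu_n)$ may be unbounded, we work with subsamples. Let
$$\bar H_n=\sup_{0\le t\le1}H(t\nu_n),\qquad m=\lceil1/(10\bar H_n^2)\rceil .$$
By Lemma A.3, $\liminf n\bar H_n^2\ge\frac14$, so $2m\le n$ for large $n$. Also $\frac1{10}\le m\bar H_n^2\le3$, and subadditivity gives $mH^2(t\nu_n)\le3(1+t)^2$. Passing to a subsequence, we assume that $m/n\to c$.

To prove (LAN), it suffices to show, along every such subsequence, that
$$\sqrt m\,H(|\tau_n|\nu_n)\le\tfrac12\sqrt c\,|\tau_n|+o(1)\qquad\text{for every bounded }(\tau_n). \tag{A.7}$$
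Indeed, (A.7) gives $\frac1{10}\le\frac c4$, so $c>0$. It then gives $h_n(|\tau_n|)\le|\tau_n|^2+o(1)$, and Lemma A.3 applies.

Call a sequence of real functions $(\psi_n)$ on the sphere *admissible* if
$$\sup|\psi_n|=O(1),\qquad E_0\psi_n=0,\qquad mE_0\psi_n^2=O(1),\qquad mE_0[\xi\psi_n]\to0.$$
Let $T_1$ and $T_2$ be the sums of $\psi_n(X_i)$ over the first and the second block of $m$ observations. Put $\bar\psi_n(\tau)=mE_\tau\psi_n=E_\tau T_1$. For a probability measure $\pi$ on $\mathbb R^d$, put $q_\pi^2=\int q_\tau^2\,\pi(d\tau)$, and let $\bar\pi$ be the mean of $\pi$.

**Lemma A.4.** *Assume that $s_n\to1$.*

*(i) If $(\psi_n)$ is admissible and $(\tau_n)$ is bounded, then $E_{\tau_n}T_1^2=O(1)$, and $(T_1,T_2)$ is asymptotically independent of $Z_n$ under $P_{\tau_n}$.*

*(ii) Let $\pi_n$ and $\pi_n^*$ be probability measures supported in a fixed ball. If $\int\bar\psi_n\,d(\pi_n-\pi_n^*)\to0$ for every admissible $(\psi_n)$, then*
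$$\sqrt m\,\|q_{\pi_n}-q_{\pi_n^*}\|\le\tfrac12\sqrt c\,|\bar\pi_n-\bar\pi_n^*|+o(1).$$

*Proof.* (i) We have
$$\sqrt m\|\psi_nq_\tau\|\le\sqrt m\|\psi_nq_0\|+\sup|\psi_n|\,\sqrt m\|q_\tau-q_0\|=O(1).$$
Writing $q_\tau^2-q_0^2=(q_\tau-q_0)(q_\tau+q_0)$ and using the Cauchy–Schwarz inequality, we get $\bar\psi_n(\tau)=O(1)$ and $m(E_\tau-E_0)[\xi\psi_n]=O(n^{-1/4})$. In particular, $E_\tau T_1^2=O(1)$.

Fix $y\in\mathbb R^d$ and $s\in\mathbb R$. Within one block, the joint characteristic function of the sums of $\xi$ and $\psi_n$ differs from the product of its marginals by at most
$$m\Big|E_\tau\big[(e^{iy^\top\xi}-1)(e^{is\psi_n}-1)\big]-E_\tau[e^{iy^\top\xi}-1]\,E_\tau[e^{is\psi_n}-1]\Big|.$$
The product of the two expectations is $O(1/(nm))$. Since $|\xi|\le n^{-1/4}$, the first expectation equals
$$-s\,y^\top E_\tau[\xi\psi_n]+O\big(n^{-1/4}E_\tau[|\xi||\psi_n|+\psi_n^2]\big)=o(1/m).$$
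The bound thus tends to zero. As the blocks are independent, (i) follows.

(ii) Put
$$\psi=\frac{q_\pi-q_{\pi^*}}{q_\pi+q_{\pi^*}},\qquad\bar q=\frac{q_\pi+q_{\pi^*}}2,\qquad k_n=m\|q_\pi-q_{\pi^*}\|^2,\qquad z_n=mE_0[\xi\psi].$$
By convexity of the squared Hellinger distance, $k_n$ and $m\|\bar q-q_0\|^2$ are bounded. Since $|\psi|\le1$ and $\psi\bar q=(q_\pi-q_{\pi^*})/2$, it follows that $mE_0\psi^2=O(1)$ and
$$z_n=\frac m2\int\xi\,q_0\,(q_\pi-q_{\pi^*})\,d\mu+O(n^{-1/4}).$$
For a unit vector $e$, $m\|(e^\top\xi)q_0\|^2\to c$. Hence $|z_n|\le\frac12\sqrt{ck_n}+o(1)$.

If $c>0$, the function $\psi-E_0\psi-(n/m)z_n^\top\xi$ is admissible. If $c=0$, then $z_n\to0$ and $\psi-E_0\psi$ is admissible. In both cases, the hypothesis and (A.4) give
$$k_n=m\int\psi\,(q_\pi^2-q_{\pi^*}^2)\,d\mu=z_n^\top(\bar\pi-\bar\pi^*)+o(1)\le\tfrac12\sqrt{ck_n}\,|\bar\pi-\bar\pi^*|+o(1).$$
This proves the claim. $\square$

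Let $\pi_{\tau,r}$ be the uniform distribution on the spherical cap with centre $\theta_{n,\tau}$ and radius $r\nu_n$, expressed in the local parameter. For fixed $r$, its density and support are bounded, and its total variation distance to the uniform distribution on the ball of centre $\tau$ and radius $r$ tends to zero. By rotation invariance, $\|q_{\pi_{\tau,r}}-q_\tau\|=\|q_{\pi_{0,r}}-q_0\|$. Therefore
$$H(|\tau|\nu_n)\le\|q_{\pi_{\tau,r}}-q_{\pi_{0,r}}\|+2\|q_{\pi_{0,r}}-q_0\|. \tag{A.8}$$

*Proof of Theorem 3.1.* The lower bound is part of Lemma A.3.

*(a) implies (b).* For $|\tau|=t$, the variables $e^{\Lambda_n(\tau)/2}$ are bounded in $L^2(P_0)$. Hence
$$\{1-h_n(t)/(8n)\}^n=E_0\,e^{\Lambda_n(\tau)/2}\to e^{-t^2/8}.$$

*(b) implies (c).* By Lemma A.3, the expansion holds at each fixed $\tau$. Along a subsequence, $(\phi_n,\Delta_n)$ converges in law under $P_0$ to some $(\phi,\Delta)$. By Le Cam's third lemma, $E_\tau\phi_n\to E[\phi\,e^{\tau^\top\Delta-|\tau|^2/2}]$. This is the power function of a level-$\alpha$ test in the model $\mathcal N(\tau,I_d)$. By the Neyman–Pearson lemma, its average over $|\tau|=t$ is at most $\beta_\alpha(t)$.

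*(c) implies (a).* If $s_n\to s<1$ along a subsequence, then by (A.6) a test based on $|Z_n|$ violates (c). Thus $s_n\to1$.

Let $(\psi_n)$ be admissible and put $T=T_1T_2$. Let $\sigma_t$ be the uniform distribution on $\{|\tau|=t\}$, and let $G:\mathbb R\to[0,1]$ be continuous. We claim that
$$\int E_\tau G(T)\,\sigma_t(d\tau)-E_0G(T)\to0. \tag{A.9}$$
If not, the two terms converge along a subsequence to distinct limits $g_1$ and $g_0$. For a small $\varepsilon$ with the sign of $g_1-g_0$, put $\alpha_1=\alpha+(1-g_0)\varepsilon$ and $\alpha_2=\alpha-g_0\varepsilon$. Consider the test
$$\phi_n=G(T)\,\mathbb I\big[|Z_n|^2>\chi^2_{d,1-\alpha_1}\big]+\{1-G(T)\}\,\mathbb I\big[|Z_n|^2>\chi^2_{d,1-\alpha_2}\big].$$
By Lemma A.4(i), its size tends to $g_0\alpha_1+(1-g_0)\alpha_2=\alpha$. Its $\sigma_t$-average power tends to
$$g_1\beta_{\alpha_1}(t)+(1-g_1)\beta_{\alpha_2}(t)=\beta_\alpha(t)+\varepsilon(g_1-g_0)\,\partial_\alpha\beta_\alpha(t)+o(\varepsilon).$$
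This exceeds $\beta_\alpha(t)$ for small $\varepsilon$, since $\partial_\alpha\beta_\alpha(t)>0$. Average $\phi_n$ over the orthogonal transformations fixing $\theta$. The size is unchanged, and the power at every point of $\{|\tau|=t\}$ becomes the average power. This contradicts (c) and proves (A.9).

Since $E_\tau T^2=(E_\tau T_1^2)^2$ is bounded, truncation extends (A.9) to $G(T)=T$. Now $E_\tau T=\bar\psi_n(\tau)^2$ and $\bar\psi_n(0)=0$. Hence $\int\bar\psi_n^2\,d\sigma_t\to0$ for every $t>0$. By dominated convergence in $t$, $\bar\psi_n\to0$ in $L^2$ on every ball of $\mathbb R^d$.

Lemma A.4(ii) therefore applies to the pair $(\pi_{\tau_n,1},\pi_{0,1})$, and also to the pair formed by $\pi_{0,1}$ and the point mass at $0$. Inserting the two resulting bounds in (A.8) gives (A.7).

*The Watson and Wald tests.* If $f\in\Gamma$, the moments of $n|Y|^2$ are bounded, so $\Delta_n$ is asymptotically standard normal. Whenever this normality holds, the normal convergence criterion gives $\sum_i|Y(X_i)|^2\to d$ in $P_0$-probability. By (A.3), replacing each $X_i$ by $R_\tau X_i$ adds $\tau+o_P(1)$ to $\Delta_n$, and $o_P(1)$ to this sum of squares. The claim follows from $W_n=d|\Delta_n|^2/\sum_i|Y(X_i)|^2$ and $\hat\theta_n^\top\theta\to1$. $\square$

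*Proof of Proposition 3.1.* Put $V=\sqrt n\,Y$ and fix $y,\tau\in\mathbb R^d$. We evaluate $\sqrt n(E_\tau-E_0)e^{iy^\top V}$ in two ways, by (A.3) and by (A.5). This gives
$$i\,y^\top\tau\,E_0e^{iy^\top V}=E_0\big[\sqrt n\,(\tau^\top\xi_1)\,e^{iy^\top V}\big]+o(1).$$
The vectors $\sqrt n\,\xi_1$ are bounded in $L^2$ and equal $V$ with probability tending to one. Hence $V$ is tight, and the characteristic function $\Phi$ of any limit law satisfies $\nabla\Phi(y)=-y\Phi(y)$. Thus $\Phi(y)=e^{-|y|^2/2}$. $\square$

### A.3. Proof of Theorem 4.1

Part (ii) uses the monotonicity of $f$ through the following bound.

**Lemma A.5.** *There is a constant $C=C(p)$ such that, for all integers $k\ge1$ and all $\delta>0$ with $k\delta\le1$,*
$$H^2(\delta)\le\frac2kH^2(k\delta)+4P_0[v\le Ck\delta].$$

*Proof.* Let $s\mapsto\theta_s$ be a unit-speed great circle with $\theta_0=\theta$. For $0\le j<k$, put $\Omega_j=\{x:|x^\top\dot\theta_{j\delta}|>k\delta\}$. For $x\in\Omega_j$, the function $s\mapsto x^\top\dot\theta_s$ does not vanish on $[0,k\delta]$, so $s\mapsto q_{\theta_s}(x)$ is monotone there. Consequently,
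$$(q_{\theta_{k\delta}}-q_\theta)^2\ge\sum_{j<k}(q_{\theta_{(j+1)\delta}}-q_{\theta_{j\delta}})^2\,\mathbb I_{\Omega_j}.$$
All summands have the same integral. With $D=q_{\theta_\delta}-q_\theta$, we obtain $\int_{\Omega_0}D^2d\mu\le H^2(k\delta)/k$.

Write $x^\top\dot\theta_0=vU$, where $U$ is independent of $u$ under $\mu$. For $\eta\in(0,\frac12)$,
$$\Omega_0^c\subset\{|U|\le\eta\}\cup\{v\le k\delta/\eta\}.$$
For fixed $u$, $D$ is non-decreasing in $U$. Its square at any $|U|\le\eta$ is therefore dominated either by all its values on $\{U\ge\frac12\}$ or by all its values on $\{U\le-\frac12\}$. Hence
$$\int_{|U|\le\eta}D^2d\mu\le\frac{\mu(|U|\le\eta)}{\mu(U\ge1/2)}\,H^2(\delta),$$
which is at most $H^2(\delta)/2$ for $\eta$ small enough. Finally, $D^2\le q_{\theta_\delta}^2+q_\theta^2$, so the set $\{v\le k\delta/\eta\}$ contributes at most $2P_0[v\le2k\delta/\eta]$. Adding the three bounds proves the lemma. $\square$

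*Proof of Theorem 4.1.* (i) Under (LAN), $(\hat\theta_n-\theta)/\nu_n=\Delta_n+o_P(1)$, so the risk of $\hat\theta_n$ tends to $E\ell(|N|)$, where $N\sim\mathcal N(0,I_d)$. By the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5), this is a lower bound for the limit inferior of the maximal risk of any estimator.

(ii) We use only the loss $L(x)=1-e^{-|x|^2/2}$. Since the moments of $n|Y|^2$ are bounded, $s_n\to1$. For the same reason, the local parameter $\hat\tau$ of $\hat\theta_n$ equals $Z_n+o_P(1)$ under $P_\tau$.

Let $(\psi_n)$ be admissible and let $G:\mathbb R\to[0,1]$ be continuous. Along a subsequence, the functions $g_n(\tau)=E_\tau G(T_1)$ have a weak-$*$ limit $g\in L^\infty(\mathbb R^d)$. We show that $g$ is constant.

Let $w$ be a smooth vector field supported in the ball of radius $R$. Consider the estimator with local parameter
$$\hat\tau+\varepsilon\,G(T_1)\,w(\hat\tau).$$
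Let $\mathcal R_n(\vartheta)$ be its risk minus that of $\hat\theta_n$. Write $\phi_d$ for the standard normal density. By Lemma A.4(i) and Taylor's formula,
$$\mathcal R_n(\theta_{n,\tau})\le\varepsilon\,g_n(\tau)\int w(z)^\top(\phi_d\nabla L)(z-\tau)\,dz+C\varepsilon^2P[|N+\tau|\le R]+o(1).$$

Distant locations contribute little. If $\vartheta$ is uniform on the sphere, then $\hat\theta_n$ is uniform and independent of its angle with $\vartheta$. Hence the integral of $|\mathcal R_n|$ with respect to surface area, over the locations with $|\tau|>K$, is at most $C\nu_n^dP_0[|\hat\tau|>K-R]$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
$$\limsup_n\,\nu_n^{-d}\int\mathcal R_n(\vartheta)\,d\vartheta\le\varepsilon\int w^\top\{g*(\phi_d\nabla L)\}\,dz+C\varepsilon^2 .$$

Suppose that $g*(\phi_d\nabla L)\ne0$. We may then choose $w$ and $\varepsilon$ so that the right side is negative. The sphere contains at least $C^{-1}\nu_n^{-d}$ disjoint caps of radius $R\nu_n$. Whenever $\hat\theta_n$ falls in one of them, apply the corresponding rotated copy of the modification. The changes in average risk add up, so the average risk decreases by an amount bounded away from zero. Now apply this estimator to the sample transformed by a uniform random orthogonal matrix, and transform the result back. The new estimator has constant risk, equal to the average risk. This contradicts minimaxity.

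Thus $g*(\phi_d\nabla L)=0$. As $\phi_d\nabla L$ is a multiple of the gradient of $e^{-|x|^2}$, the convolution of $g$ with $e^{-|x|^2}$ is constant. Convolution with a Gaussian is injective on $L^\infty$, so $g$ is constant.

It follows that $\int g_n\,d(\pi_{\tau_n,r}-\pi_{0,r})\to0$ for every $r>0$ and every bounded $(\tau_n)$. By truncation, the same holds with $\bar\psi_n$ in place of $g_n$. Lemma A.4(ii) then gives
$$\sqrt m\,\|q_{\pi_{\tau_n,r}}-q_{\pi_{0,r}}\|\le\tfrac12\sqrt c\,|\tau_n|+o(1).$$

It remains to bound the last term of (A.8). By (A.2), $q_0^2\le C(n\nu_n^2)^{-d/2}$. Since $d\ge2$,
$$nP_0[v\le r\nu_n]\le Cr^dn^{1-d/2}\le Cr^d.$$
For $r\le1$, Lemma A.5 with $k=\lfloor r^{-1/2}\rfloor$ gives
$$m\|q_{\pi_{0,r}}-q_0\|^2\le m\sup_{t\le r}H^2(t\nu_n)\le C\sqrt r .$$
Letting $n\to\infty$ and then $r\to0$ in (A.8) proves (A.7).

(iii) Let $\kappa_n=n^2$ and
$$f(z)=e^z\prod_{j\ge1}\Big(1+j^{-1/8}\,\mathbb I\big[z>j^2\cos(j^{-7/4})\big]\Big).$$
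The relative sizes of the jumps tend to zero and their spacings tend to infinity. Hence $f\in\Gamma$ with $a\equiv1$, and $\nu_n\sim n^{-3/2}$.

Let $g_\tau$ be the FvML density with location $\theta_{n,\tau}$ and concentration $n^2$. Let $A_\tau$ be the arc of half-length $n^{-7/4}=o(\nu_n)$ centred at $\theta_{n,\tau}$. Its $g_\tau$-probability is $\pi_n\asymp n^{-3/4}$. Put $\varepsilon_n=n^{-1/8}$, so that $n\varepsilon_n^2\pi_n\asymp1$. The region where $n^2u\le(n-1)^2$ has exponentially small probability. Up to an exponentially small error in total variation, the density of one observation is therefore
$$g_\tau(1+\zeta_\tau),\qquad\zeta_\tau=\frac{\varepsilon_n(\mathbb I_{A_\tau}-\pi_n)}{1+\varepsilon_n\pi_n}.$$

For bounded $\tau$ and $\sigma$, we have $g_\sigma/g_0=1+O(1/n)$ on $A_\tau$. For fixed $\tau\ne0$, the arcs $A_0$ and $A_\tau$ are eventually disjoint. The arc $A_0$ alone then shows that $\liminf_nh_n(t)$ is bounded below by a positive constant that does not depend on $t>0$. So (LAN) fails.

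Write $\langle\psi\rangle=\int\psi\,g_\tau g_\sigma/g_0\,d\mu$. The chi-square divergences of $g_\tau$ and $g_\sigma$ from $g_0$ are $O(1/n)$, so $\langle1\rangle=1+O(1/n)$. It follows that
$$\langle\zeta_\tau\rangle=O(\varepsilon_n\pi_n/n)=o(1/n),\qquad\langle\zeta_\tau\zeta_\sigma\rangle=O(\varepsilon_n^2\pi_n)=O(1/n).$$
For fixed $\tau\ne\sigma$, the last bound improves to $O(\varepsilon_n^2\pi_n^2)=o(1/n)$.

Let $M_\tau$ and $\tilde M_\tau$ be the likelihood ratios of $n$-samples from $g_\tau$ and from $g_\tau(1+\zeta_\tau)$, both with respect to an $n$-sample from $g_0$. Under the latter,
$$E[(\tilde M_\tau-M_\tau)(\tilde M_\sigma-M_\sigma)]=\langle(1+\zeta_\tau)(1+\zeta_\sigma)\rangle^n-\langle1+\zeta_\tau\rangle^n-\langle1+\zeta_\sigma\rangle^n+\langle1\rangle^n .$$
This is bounded, and it tends to zero for $\tau\ne\sigma$. Thus $\int_I(\tilde M_\tau-M_\tau)\,d\tau\to0$ in $L^2$ for every bounded interval $I$.

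Take the uniform prior on $[-R,R]$ and cut this interval into short pieces. Since $\ell$ is bounded and uniformly continuous, the Bayes risks in the two models differ by $o(1)$. The FvML model satisfies (LAN) by Theorem 5.1 of PV. Its Bayes risk therefore converges to that of the Gaussian shift, which tends to $E\ell(|N|)$ as $R\to\infty$. As $f\in\Gamma$, this is the limiting risk of $\hat\theta_n$, which is therefore asymptotically minimax. $\square$

### A.4. Proofs of Theorems 5.1 and 5.2 and of Corollary 5.1

Let $I(\kappa)=\kappa^2E[v^2\varphi_f^2(\kappa u)]/d$ be the Fisher information per coordinate, with $I(\kappa)=\infty$ when $\rho_p(\kappa)=\infty$. Integration by parts gives $Eu=\kappa E[v^2\varphi_f(\kappa u)]/d$. Hence
$$\rho_p(\kappa)=\frac{I(\kappa)\,E[v^2]}{d\,(Eu)^2}. \tag{A.10}$$
If $\sqrt f$ is locally absolutely continuous, integrating the derivative of $q_\theta$ along a great circle gives
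$$4H_\kappa^2(\delta)\le\delta^2I(\kappa). \tag{A.11}$$

*Proof of Theorem 5.1.* Suppose that $(K_n)$ exists. Every sequence of concentrations tending to infinity has a subsequence $(\kappa_n)$ with $\kappa_n\ge K_n$. Along it, Proposition 3.1 shows that $(1-u)/(n\nu_n^2)$ converges in law to ${\rm Gamma}(d/2,1)$. Consequently, $1-u$ divided by a fixed multiple of its median converges to this law as $\kappa\to\infty$. Proposition 2.1(ii) gives $f\in\Gamma$.

Conversely, let $f\in\Gamma$. Let $e(\kappa)$ be the Hellinger distance between the distribution with parameters $(\theta,\kappa,f)$ and the FvML distribution with location $\theta$ and concentration $\lambda$. Proposition 2.1(ii), applied to both, gives $e(\kappa)\to0$. Choose $K_n\to\infty$ with $\sup_{\kappa\ge K_n}e(\kappa)\le1/n$. The FvML information is equivalent to $\lambda$, and $n\nu_n^2\sim1/\lambda$. For $\kappa_n\ge K_n$, the triangle inequality and (A.11) give $h_n(t)\le t^2+o(1)$. Theorem 3.1 applies. $\square$

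*Proof of Theorem 5.2.* Statements (a) and (b) are equivalent by Theorem 3.1, and (a) implies (c) by Theorem 4.1(i).

*(d) implies (a).* Since $\rho_p(\kappa)$ is finite for all large $\kappa$, $\sqrt f$ is locally absolutely continuous. By (A.10), (A.11) and $n\nu_n^2\le E[v^2]/d$, we get $h_n(t)\le t^2\rho_p(\kappa_n)$. Theorem 3.1 applies.

*(c) implies (d).* Suppose that (d) fails. By (A.10), there are $\varepsilon>0$ and $\kappa^{(j)}\to\infty$ at which $I(\kappa)E[v^2]/d>1+\varepsilon$. Fix one such $\kappa$. For $k\in C_c^\infty(-1,1)$, put
$$B_k=E[uk(u)-v^2k'(u)/d]=\frac{c_\kappa}d\int_{-1}^1(1-s^2)^{d/2}k(s)\,d_sf(\kappa s),$$
where the last integral is a Stieltjes integral. Then
$$I(\kappa)=\sup_k\frac{d\,B_k^2}{E[v^2k^2(u)]}.$$
Indeed, the Cauchy–Schwarz inequality bounds the supremum by $I(\kappa)$. If the supremum is finite, the Riesz representation theorem shows that $f$ is locally absolutely continuous on $(-\kappa,\kappa)$ and that equality holds.

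Choose $k$ such that $B_k^2/E[v^2k^2(u)]>(1+\varepsilon)/E[v^2]$. Let $\tilde\theta_n$ be the projection onto the sphere of
$$\hat\theta_n+\frac1{nB_k}\sum_ik(X_i^\top\hat\theta_n)\{X_i-(X_i^\top\hat\theta_n)\hat\theta_n\}.$$
This estimator is equivariant. For fixed $\kappa$, a Taylor expansion shows that $\sqrt n(\tilde\theta_n-\theta)$ is asymptotically normal on $\theta^\perp$, with variance $E[v^2k^2(u)]/(dB_k^2)$ per coordinate. Also $n\nu_n^2\to E[v^2]/d$.

On the scale $\nu_n$, the limiting variance of $\tilde\theta_n$ is thus below $1/(1+\varepsilon)$, while that of $\hat\theta_n$ is $(Eu)^{-2}\ge1$. Fix a strictly increasing loss. For $n\ge n_j$, say, the two risks at $\kappa^{(j)}$ differ by at least a positive constant that does not depend on $j$. Take $(n_j)$ increasing and $\kappa_n=\kappa^{(j)}$ for $n_j\le n<n_{j+1}$. This contradicts (c).

For the last equivalence, write
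$$F(\kappa)=\int_0^\kappa f,\qquad J(\kappa)=\int_0^\kappa(f')^2/f,\qquad a=F/f.$$

*(d) implies (e).* By (a) and Theorem 5.1, $f\in\Gamma$. By (A.1), $a=F/f$ is an auxiliary function. We have
$$\rho_p(\kappa)-1=\frac{\int w_\kappa(\varphi_f/\bar\varphi-1)^2f}{\int w_\kappa f},\qquad\bar\varphi=\frac{d\,Eu}{\kappa E[v^2]}\sim\frac1{a(\kappa)}.$$
Take $\kappa=z+a(z)$. On $[z-a(z),z]$ we have $w_\kappa\asymp(za(z))^{d/2}$, while $\int w_\kappa f\asymp(za(z))^{d/2}a(z)f(z)$. Hence
$$\int_{z-a(z)}^z(\varphi_f/\bar\varphi-1)^2f=o(a(z)f(z)).$$
Since $\int_{z-a(z)}^zf\sim(1-e^{-1})a(z)f(z)$, we obtain, with $G=f/a=f^2/F$,
$$J(z)-J(z-a(z))\sim(1-e^{-1})G(z)\sim G(z)-G(z-a(z)).$$
Sum this relation along $z_0=\kappa$, $z_{j+1}=z_j-a(z_j)$, down to a large fixed level. As $G(\kappa)\ge f(\kappa)/\kappa\to\infty$, this gives $J\sim G$, which is (e).

*(e) implies (d).* With $a=a(\kappa)$,
$$\int_0^\kappa\frac{(af'-f)^2}f=F(\kappa)\Big\{\frac{F(\kappa)J(\kappa)}{f^2(\kappa)}-1+\frac{2f(0)}{f(\kappa)}\Big\}=o(F(\kappa)).$$
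Put $g(y)=f(\kappa-ya)/f(\kappa)$ and $\lambda=\kappa/a$. By the Cauchy–Schwarz inequality, $\int_0^\lambda|g'+g|\to0$. Since $g(0)=1$, it follows that $g(y)-e^{-y}\to0$ uniformly on $[0,\lambda]$. As $g(\lambda)\to0$, we must have $\lambda\to\infty$. Moreover, $\int_0^\lambda g=1$ and $\int_{-\kappa}^0f=o(F(\kappa))$. Proposition 2.1(ii) with $p=3$ now shows that $f\in\Gamma$, with auxiliary function $a$.

Extend $F$ and $J$ by zero to the negative half-line. By Lemma A.1, $F=af$ and $J\sim f/a$ also belong to $\Gamma$, with the same auxiliary function. For $g\in\{F,f,J\}$, integration by parts and (A.1) give
$$\int_0^\kappa w_\kappa\,dg\sim2^{d/2}\,\Gamma(\tfrac d2+1)\,(\kappa a)^{d/2}g(\kappa).$$
The negative half-line contributes at most a power of $\kappa$ to each integral in $\rho_p$, which is negligible by Lemma A.1. Thus $\rho_p\sim FJ/f^2\to1$. $\square$

*Proof of Corollary 5.1.* Choose $M>0$ such that $z\varphi_f(z)$ is non-decreasing on $[M,\infty)$. By Proposition 2.1(i),
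$$J(\kappa)\le J(M)+\kappa\varphi_f(\kappa)\int_M^\kappa\frac{f'(z)}z\,dz\sim\varphi_f(\kappa)f(\kappa).$$
By Proposition 2.1(iii), $F\sim f/\varphi_f$. Hence $\limsup FJ/f^2\le1$. The Cauchy–Schwarz inequality gives $\liminf FJ/f^2\ge1$, so (e) holds. $\square$

### A.5. Proofs of Theorems 6.1 and 6.2

Put $A=\kappa^b$. By (A.2), $c_\kappa\asymp A^{d/2}e^{-A}$. In particular, $P[u\le\frac12]$ is exponentially small in $A$.

**Lemma A.6.** *Let $f=f_b$ with $b\le\frac12$, and let $\kappa\to\infty$ and $A\delta^2\to0$. Let $\vartheta$ be at angle $\delta$ from $\theta$, and put $D=2(q_\vartheta/q_\theta-1)$. Then, with expectations under $\theta$,*
$$4H_\kappa^2(\delta)=ED^2\sim\mathcal H_\kappa(\delta),\qquad E[D^2;|D|>\varepsilon]=o(\mathcal H_\kappa(\delta))\quad\text{for every }\varepsilon>0.$$

*Proof.* We have $D=2[\exp\{A(u_\delta^b-u^b)/2\}-1]$, where $u_\delta=u\cos\delta+vU\sin\delta$. Put $\eta=\max(A^{-2/b},\delta^{1/2})$.

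Consider first the region $|u|>\eta$. The argument for (A.11) gives
$$E[D^2;|u|>\eta]\le\frac{\delta^2}d\,E\big[v^2(bA)^2|u|^{2b-2};|u|>\eta/2\big]\sim bA\delta^2,$$
because $1/\eta$ is at most a power of $A$. On the other hand,
$$\frac{D}{\delta\sqrt{bA}}=\sqrt{bA}\,vU+o_P(1)\xrightarrow{\mathcal D}\mathcal N(0,1).$$
Therefore $D^2\,\mathbb I[|u|>\eta]/(bA\delta^2)$ is uniformly integrable, and its mean tends to one. This region thus contributes $bA\delta^2(1+o(1))$ to $ED^2$, and $o(A\delta^2)$ to $E[D^2;|D|>\varepsilon]$.

For the band $|u|\le\eta$, we may treat two cases separately. If $\delta>A^{-4/b}$, the band contributes at most $8P[u\le\frac12]$. Both this quantity and $c_\kappa A^2\omega_b(\delta)$ are $o(A\delta^2)$, so the lemma follows.

If $\delta\le A^{-4/b}$, then $\eta=A^{-2/b}$. Uniformly on the band, the density of $u$ is $c_\kappa(1+o(1))$, and
$$D=(1+o(1))A(u_\delta^b-u^b)=o(1),\qquad u_\delta-u=\delta(U+o(1)).$$
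The substitution $u=\delta s$ shows that the contribution of the band is equivalent to
$$c_\kappa A^2\delta^{1+2b}\,E\int_{|s|\le\eta/\delta}\{(s+U+o(1))^b-s^b\}^2ds.$$
For $b<\frac12$, the integrand is dominated by $C(1+|s|)^{2b-2}$, so this is equivalent to $c_\kappa A^2\omega_b(\delta)$. For $b=\frac12$, it is equivalent to $c_\kappa A^2\delta^2\log(\eta/\delta)/(2d)$. Here $\eta$ may be replaced by $1$, since $c_\kappa A^2\delta^2\log(1/\eta)=o(A\delta^2)$. Finally, $D$ is uniformly small on the band, so the band eventually contributes nothing to $E[D^2;|D|>\varepsilon]$. $\square$

*Proof of Theorem 6.1.* For $b>\frac12$, the function $(f_b')^2/f_b=b^2|z|^{2b-2}f_b$ is integrable on $(-\infty,M]$ for every $M$. By l'Hôpital's rule,
$$F(\kappa)\sim\kappa^{1-b}f_b(\kappa)/b,\qquad J(\kappa)\sim b\kappa^{b-1}f_b(\kappa).$$
Thus Theorem 5.2(e) holds.

Let $b\le\frac12$. Since $\nu_n^2\sim1/(nbA)$, Lemma A.6 gives
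$$h_n(t)\sim t^2+nc_\kappa A^2\omega_b(t\nu_n).$$
By Theorem 3.1, (LAN) holds if and only if $nc_\kappa A^2\omega_b(\nu_n)\to0$. This condition reads
$$n^{1/2-b}A^{p/2+1-b}e^{-A}\to0\quad(b<\tfrac12),\qquad\qquad A^{(p+1)/2}e^{-A}\log n\to0\quad(b=\tfrac12).$$

Fix $k>0$. The function $x\mapsto x-k\log x$ has derivative tending to one, and it maps $L+k\log L$ to $L+o(1)$ as $L\to\infty$. Hence, when $A,L\to\infty$,
$$A-k\log A-L\to\infty\quad\Longleftrightarrow\quad A-L-k\log L\to\infty.$$
Apply this with $L=(\frac12-b)\log n$ and with $L=\log\log n$. $\square$

*Proof of Theorem 6.2.* (i) Put $V(\tau)=\gamma|\tau|^2+(1-\gamma)|\tau|^{1+2b}$. Let $D_\tau$ be the variable $D$ of Lemma A.6 for the location with local parameter $\delta_n\tau/\nu_n$. The lemma shows that $D_\tau$ satisfies the Lindeberg condition and that $nE_0D_\tau^2\to V(\tau)$. By polarization and rotation invariance,
$$nE_0[D_\tau D_\sigma]\to\tfrac12\{V(\tau)+V(\sigma)-V(\tau-\sigma)\}.$$
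Also $E_0D_\tau=O(1/n)$. The result follows from Lemma A.2, with $\zeta_n=D_\tau-E_0D_\tau$, and the multivariate central limit theorem.

(ii) Since $nH^2(\delta_n)\to\frac14$, two locations at angle $\delta_n$ cannot be tested consistently against each other. This gives the lower bound.

For the upper bound, take a maximal $\delta_n$-separated subset of the sphere. Maximize the likelihood over those of its points that lie within $n^{1/4}\nu_n$ of $\hat\theta_n$. With probability tending to one, these candidates all lie within $2n^{1/4}\nu_n$ of $\theta$, and they include a point within $\delta_n$ of $\theta$. By Lemmas A.2 and A.6, the log-likelihood ratio of that point with respect to $\theta$ is $O_P(1)$.

Consider a point at angle $t\delta_n\le2n^{1/4}\nu_n$ from $\theta$, with $t\ge1$. As $\omega_b(\delta)/\delta$ is increasing for small $\delta$, Lemma A.6 gives $nH^2(t\delta_n)\ge t/5$ for large $n$. By Markov's inequality, the likelihood ratio of this point exceeds $\varepsilon$ with probability at most
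$$\varepsilon^{-1/2}\{1-H^2(t\delta_n)/2\}^n\le\varepsilon^{-1/2}e^{-t/10}.$$
There are $O(j^d)$ points with $t\le j$. The sum of these bounds over the points with $t\ge R$ therefore tends to zero as $R\to\infty$, uniformly in large $n$ and in $\theta$. Hence the maximizer has error $O_P(\delta_n)$, uniformly in $\theta$. $\square$
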